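# Bounding the Pion Mass Distribution with Unitarity and Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mass is believed to be distributed more compactly than charge within the pion, but existing proofs of this ordering rely on two-body models. Here the ordering is derived for every even moment of the two distributions, with no wave function, Fock-space truncation or *Ansatz* for the mass form factor. The ingredients are analyticity, unitarity, positivity of the light-front momentum density, $\pi\pi$ data, and an upper limit on the energy-momentum tensor correlator that is supported by three-loop QCD. They restrict the mass radius to at most $0.61\,$fm. The mass-to-charge ratios of the second, fourth and sixth moments cannot exceed $0.88$, $0.43$ and $0.18$, and the ratio tends to zero with increasing order. The factorised generalised parton distributions previously used to infer the mass distribution violate these bounds.

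## 1 Introduction

Three facts frame any discussion of the pion's size. (*A*) Its charge radius is known precisely: $r_\pi=0.659(4)\,$fm [1]. (*B*) Its mass radius cannot be measured directly. (*C*) Two pions with total spin one resonate at $0.77\,$GeV, whereas two pions with total spin two scarcely interact below $1\,$GeV. This contribution uses (*C*) to compensate for (*B*).

The mass distribution form factor, $\theta_2$, is defined by

$$\langle\pi(p')|T^{\mu\nu}|\pi(p)\rangle=2P^\mu P^\nu\theta_2(t)+\tfrac12(tg^{\mu\nu}-\Delta^\mu\Delta^\nu)\theta_1(t),\tag{1}$$

where $P=(p+p')/2$, $\Delta=p'-p$, and $t=\Delta^2$ in the Minkowski metric. Expand $\theta_2=\sum_n a_nt^n$ and the electromagnetic form factor $F_\pi=\sum_n c_nt^n$. The even moments of the transverse mass and charge densities are $4^n(n!)^2a_n$ and $4^n(n!)^2c_n$, so

$$\mathcal R_n:=\frac{\langle b^{2n}\rangle_{\rm mass}}{\langle b^{2n}\rangle_{\rm charge}}=\frac{a_n}{c_n},\qquad (r_\pi^{\theta_2})^2=6a_1 .\tag{2}$$

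References [2, 3] report $r_\pi^{\theta_2}/r_\pi=0.79(3)$, and Ref. [3] obtains the bounds $1/\sqrt2\le r_\pi^{\theta_2}/r_\pi\le1$. Both results assume that the pion is a two-body system at some scale and that its light-front wave function (LFWF) factorises.

Other estimates of $r_\pi^{\theta_2}$ are widely spread. A recent nonfactorised model gives $0.56(1)\,$fm [4], and an analysis of $\gamma^*\gamma\to\pi^0\pi^0$ gives $0.32$–$0.39\,$fm [5]. Lattice results from one ensemble with $m_\pi\approx170\,$MeV [6] are described by an $f_2$ pole, corresponding to roughly $0.4\,$fm [7]. Dispersive calculations [8] use an Omnès representation, which requires assumptions about the zeros and high-energy phase of $\theta_2$.

What can be established without such choices? Given the four inputs stated in Sec. 2, it is shown below that

$$r_\pi^{\theta_2}\le0.61\,{\rm fm};\qquad \mathcal R_1\le0.88,\quad\mathcal R_2\le0.43,\quad\mathcal R_3\le0.18,\quad\mathcal R_4\le0.16,\quad\mathcal R_{n\ge5}\le0.09,\tag{3}$$

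and that $\mathcal R_n\to0$ as $n\to\infty$.

Bounding a form factor by a correlator is an old idea [9]. The unitarity inequality used here is a version of those in Refs. [10, 11]. Such inequalities have been combined with QCD sum rules, including that for $T^{\mu\nu}$, to bootstrap $\pi\pi$ amplitudes [12], and to bound the charge radius at large $N_c$ [13]. The new step is to join them with positivity of the transverse density. To my knowledge, Eq. (3) provides the first bounds of this kind on the pion mass distribution.

## 2 Analyticity, Positivity and the Tensor Correlator

Consider isospin-symmetric QCD with three flavours. All dimensioned quantities are in GeV units, $s_0=4m_\pi^2=0.07792$, and $\beta=(1-s_0/E^2)^{1/2}$. Unless indicated, integrals over $E$ run from $2m_\pi$ to infinity.

(*i*) *Analyticity.* Both form factors obey once-subtracted dispersion relations. With $\sigma(E)={\rm Im}\,\theta_2(E^2+i0)$,

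$$\theta_2(t)=1+\frac{2t}{\pi}\int\frac{dE\,\sigma(E)}{E(E^2-t)},\qquad a_n=\frac2\pi\int\frac{dE\,\sigma(E)}{E^{2n+1}}\quad(n\ge1).\tag{4}$$

(*ii*) *Positivity.* The two-dimensional Fourier transform of $\theta_2(-\Delta_\perp^2)$, denoted $\rho(b)$, is the density of light-front momentum summed over all partons. It is nonnegative and has unit integral [14, 15]. For $b>0$, Eq. (4) gives the representation [16]

$$\rho(b)=\frac1{\pi^2}\int dE\,E\,K_0(Eb)\,\sigma(E),\tag{5}$$

where $K_j$ denotes a modified Bessel function.

(*iii*) *A limit on the correlator.* Define $R(E)\ge0$ by

$$\int d^4x\,e^{iEx^0}\langle0|T^{12}(x)T^{12}(0)|0\rangle=\frac{E^4R(E)}{960\pi}.\tag{6}$$

It is assumed that

$$\Sigma(M):=\frac1{M^6}\int dE\,E^5e^{-E^2/M^2}R(E)\le150\,\kappa\qquad\text{for }M\ge1.\tag{7}$$

Equation (3) uses $\kappa=1$, the value for free quarks and gluons.

The three-loop calculation in Ref. [17, Eq. (4.1)] gives

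$$\Sigma=150\,[1-0.6\,\alpha_s/\pi-15.2\,(\alpha_s/\pi)^2],$$

with $\alpha_s$ evaluated at the logarithmic mean of the weight, $\mu^2\approx2.5M^2$. Both corrections are negative, and the bracket is approximately $0.75$ at $M=1$. The gluon condensate does not contribute at the known orders, because its coefficient contains no logarithm [17, Eq. (4.10)]. Hence $\kappa=1$ allows the omitted terms, including higher-dimensional condensates, to raise $\Sigma(1)$ by one-third. Equation (7) is nevertheless an input and not a theorem, so $\kappa$ is kept explicit.

(*iv*) *Data.* The isoscalar $D$-wave $\pi\pi$ scattering matrix element, $S=\eta e^{2i\delta}$, is taken from experiment for $E\le1.4$, as are the properties of $F_\pi$. They are specified in Sec. 4.

## 3 Unitarity Bounds on the Mass Distribution

Acting on the vacuum at zero three-momentum, $T^{12}$ creates states with spin two and isospin zero. By crossing Eq. (1), its amplitude to create two pions with momenta $\pm\vec k$ is $2k^1k^2\theta_2$. Since $|\vec k|=\beta E/2$, each of the three real pion fields contributes

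$$\frac12\,\frac{\beta}{8\pi}\,\frac{4|\vec k|^4}{15}\,|\theta_2|^2=\frac{E^4\beta^5|\theta_2|^2}{960\pi}$$

to Eq. (6).

At fixed $E$, let $|T\rangle$ be the state created by $T^{12}$, normalised so that $\langle T|T\rangle=R$. Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be the unit-normalised two-pion states. Using time-reversal invariance,

$$\langle{\rm out}|T\rangle=\sqrt{3\beta^5}\,\theta_2,\qquad\langle{\rm in}|T\rangle=\sqrt{3\beta^5}\,\theta_2^*,\qquad\langle{\rm out}|{\rm in}\rangle=S.$$

For any real $v$, set $\langle\Psi|=(1-iv)\langle{\rm out}|-(1+iv)\langle{\rm in}|$. Then

$$\langle\Psi|T\rangle=2i\sqrt{3\beta^5}\,(\sigma-v\,{\rm Re}\,\theta_2),\qquad\langle\Psi|\Psi\rangle=2(1+v^2)-2\,{\rm Re}[(1-iv)^2S]=:4\tau_v .$$

The Cauchy–Schwarz inequality gives

$$(\sigma-v\,{\rm Re}\,\theta_2)^2\le\frac{\tau_vR}{3\beta^5},\qquad\tau_v=\eta(\sin\delta-v\cos\delta)^2+\tfrac12(1-\eta)(1+v^2).\tag{8}$$

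This holds with any number of open channels. For $\eta=1$ and $v=\tan\delta$, it reduces to Watson's theorem. For $v=0$, one always has $\tau_0\le1$.

To interpolate between these cases, choose $v=\phi(E)\tan\delta$. Here $\phi=1$ for $E\le0.8$, $\phi=0$ for $E\ge1.2$, and $\phi$ is linear in between.

Next, integrate Eq. (7) with respect to $1/M^2$ from $0$ to $1/2$. This gives $\int dE\,E^{-3}\gamma(4,E^2/2)R\le75\kappa$, where $\gamma(4,z)=\int_0^zdy\,y^3e^{-y}$. Adding one-quarter of this inequality to Eq. (7) at $M=1$ yields

$$\frac13\int dE\,wR\le(7.5)^2\kappa,\qquad w(E)=E^5e^{-E^2}+\frac{\gamma(4,E^2/2)}{4E^3}.\tag{9}$$

Define $\omega=\tau_v/(\beta^5w)$ and $g(E)=[\theta_2(E^2+i0)-1-a_1E^2]/E^4$. Let $\|\cdot\|$ be the $L^2$ norm on $E>0$, with $v$ and $\omega$ set to zero below threshold. Equations (8) and (9) state that

$$\sigma=v\,(1+a_1E^2)+vE^4\,{\rm Re}\,g+\sqrt\omega\,\psi\tag{10}$$

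for some function $\psi$ with $\|\psi\|\le7.5\sqrt\kappa$.

Analyticity controls ${\rm Re}\,g$. The norm $N:=\|\sigma/E^4\|$ is finite, by Eq. (8) with $v=0$ and Eq. (9), because $\tau_0/(\beta^5E^8w)$ is bounded. By Eq. (4), ${\rm Re}\,g$ is the Hilbert transform of the odd extension of $\sigma/E^4$. That transform is an isometry, so $\|{\rm Re}\,g\|=N$. Now divide Eq. (10) by $E^4$ and take norms. Since $a_1\ge0$ by (*ii*),

$$(1-\sup|v|)\,N\le\|v/E^4\|+a_1\|v/E^2\|+7.5\sqrt\kappa\,\sup(\sqrt\omega/E^4).\tag{11}$$

The radius needs one more step, because the kernel $E^{-3}$ in Eq. (4) gives too much weight to high energies. The function $b^2-3$ is negative on $b\le1$, so positivity entails

$$4a_1-3=\int d^2b\,(b^2-3)\rho(b)\le\int_{b>1}d^2b\,(b^2-3)\rho(b).$$

Insert Eq. (5) and use

$$\int_1^\infty db\,b\,(b^2-3)K_0(Eb)=\frac{2K_2(E)}{E^2}-\frac{2K_1(E)}{E}.$$

The result is

$$a_1\le\frac34+\frac2\pi\int dE\,W_1\sigma,\qquad W_1(E)=\frac12\left[\frac{K_2(E)}E-K_1(E)\right].\tag{12}$$

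At the cost of the constant $3/4$, the kernel is now exponentially damped. It is also three times smaller than $E^{-3}$ at the $f_2(1270)$ resonance.

For $n\ge2$, set $W_n=E^{-2n-1}$. Substituting Eq. (10) into Eqs. (4) and (12), and applying Cauchy–Schwarz to the last two terms, one arrives at

$$a_n\le\frac34\delta_{n1}+\frac2\pi\left[A_n+a_1B_n+NC_n+7.5\sqrt\kappa\,D_n\right],\tag{13}$$

where

$$A_n=\int dE\,|W_nv|,\quad B_n=\int dE\,E^2|W_nv|,\quad C_n=\|E^4W_nv\|,\quad D_n=\|W_n\sqrt\omega\|.$$

Every coefficient in Eqs. (11) and (13) is fixed by $\pi\pi$ scattering. Nothing has been assumed about the zeros of $\theta_2$, its phase in the inelastic region, or its couplings to resonances.

## 4 Empirical Comparison of Mass and Charge

The $D$ wave is parametrised up to $1.42\,$GeV in Ref. [18]:

$$\tan\delta=\frac{\beta^5E^4}{16m_\pi^2(M_f^2-E^2)(p_0+p_1z)},\qquad z=\frac{E-\sqrt{\hat E^2-E^2}}{E+\sqrt{\hat E^2-E^2}},\tag{14}$$

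with $M_f=1.2754$. Below $2m_K=0.992$, the parameters are $\hat E=1.05$, $p_0=12.47(12)$, $p_1=10.12(16)$, and $\eta=1$. Above $2m_K$, they are $\hat E=1.45$, $p_0=18.77(16)$, $p_1=43.7(1.8)$, and

$$1-\eta=0.284(30)\left(\frac{yM_f}{E}\right)^5[1+2.54(31)(1-y)],\qquad y^2=\frac{E^2-4m_K^2}{M_f^2-4m_K^2}.\tag{15}$$

For $E>1.4$, no data are used: $\tau_0$ is replaced by its unitarity limit, $1$. Table 1 lists the resulting functions.

**Table 1.** Central values of the functions entering Eq. (13). The lower panel uses $\tau_0=1$.

| $E$ | $\tan\delta$ | $1-\eta$ | $v$ | $\omega$ | $W_1$ |
|---|---|---|---|---|---|
| 0.35 | 0.00033 | 0 | 0.00033 | 0 | 21.4 |
| 0.40 | 0.00128 | 0 | 0.00128 | 0 | 13.95 |
| 0.50 | 0.00605 | 0 | 0.00605 | 0 | 6.72 |
| 0.60 | 0.0167 | 0 | 0.0167 | 0 | 3.62 |
| 0.70 | 0.0369 | 0 | 0.0369 | 0 | 2.09 |
| 0.80 | 0.0724 | 0 | 0.0724 | 0 | 1.269 |
| 0.85 | 0.0989 | 0 | 0.0865 | 0.0009 | 1.002 |
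| 0.90 | 0.1335 | 0 | 0.1001 | 0.0053 | 0.797 |
| 0.95 | 0.1787 | 0 | 0.1117 | 0.0173 | 0.637 |
| 1.00 | 0.2361 | 0.0003 | 0.1181 | 0.0441 | 0.511 |
| 1.05 | 0.3123 | 0.027 | 0.1171 | 0.133 | 0.412 |
| 1.10 | 0.4322 | 0.089 | 0.1080 | 0.306 | 0.333 |
| 1.15 | 0.6469 | 0.163 | 0.0809 | 0.583 | 0.269 |
| 1.20 | 1.143 | 0.229 | 0 | 1.064 | 0.217 |
| 1.25 | 3.569 | 0.273 | 0 | 1.426 | 0.175 |
| 1.30 | −3.829 | 0.287 | 0 | 1.318 | 0.141 |
| 1.35 | −1.288 | 0.265 | 0 | 0.899 | 0.113 |
| 1.40 | −0.761 | 0.208 | 0 | 0.569 | 0.090 |

| $E$ | 1.4 | 1.5 | 1.6 | 1.8 | 2 | 2.5 | 3 | 3.5 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\omega$ | 1.44 | 1.34 | 1.31 | 1.40 | 1.71 | 4.58 | 15.4 | 31.2 | 44.9 | 84 | 145 |
| $10^3W_1$ | 90.3 | 55.9 | 32.4 | 5.6 | −6.5 | −12.7 | −9.8 | −6.5 | −4.1 | −1.5 | −0.5 |

Elementary quadrature gives the central values in Table 2. The parameter errors in Eqs. (14) and (15) change $v$ and $\sqrt\omega$ by no more than about 2.5%. Each coefficient is therefore enlarged by 5% and rounded upward. Any further common enlargement of $\omega$ is equivalent to raising $\kappa$.

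**Table 2.** Coefficients in Eq. (13), shown as central value → upper value adopted. The last column splits the central $D_n^2$ at $E=1.4$. The $n=5$ row follows from Eq. (16).

| $n$ | $A_n$ | $B_n$ | $C_n$ | $D_n$ | $D_n^2$ |
|---|---|---|---|---|---|
| 1 | 0.0468 → 0.050 | 0.0305 → 0.033 | 0.0334 → 0.036 | 0.128 → 0.135 | 0.0128 + 0.0036 |
| 2 | 0.134 → 0.142 | 0.0742 → 0.078 | 0.0695 → 0.073 | 0.231 → 0.243 | 0.0457 + 0.0079 |
| 3 | 0.345 → 0.363 | 0.134 → 0.142 | 0.0890 → 0.094 | 0.168 → 0.177 | 0.0269 + 0.0014 |
| 4 | 1.28 → 1.35 | 0.345 → 0.363 | 0.156 → 0.164 | 0.139 → 0.147 | 0.0191 + 0.0003 |
| 5 | 8.14 | 1.75 | 0.62 | 0.23 | |

For $n\ge5$, analytic estimates suffice. In terms of the Euler beta function, let

$$I_p(q)=\int dE\,\beta^pE^{-2q-1}=\tfrac12s_0^{-q}\,{\rm B}(q,\tfrac p2+1).$$

Equation (14), with its 5% allowance, gives $v\le\beta^5E^4/3$. Moreover, $\omega$ vanishes below $E=0.8$. Consequently,

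$$A_n\le\tfrac13I_5(n-2),\quad B_n\le\tfrac13I_5(n-3),\quad C_n\le\tfrac13\sqrt{I_{10}(2n-\tfrac{15}2)},\quad D_n\le\frac{D_4}{0.64^{\,n-4}}.\tag{16}$$

With the same allowance, the quantities in Eq. (11) satisfy

$$\sup|v|\le0.125,\quad\|v/E^4\|\le0.118,\quad\|v/E^2\|\le0.081,\quad\sup(\sqrt\omega/E^4)\le0.53,$$

the last supremum being reached near $E=1.22$. Hence $N\le0.14+0.1a_1+4.55\sqrt\kappa$. Equation (13) then gives $a_1\le0.786+0.024a_1+0.749\sqrt\kappa$, from which

$$a_1\le0.81+0.77\sqrt\kappa,\qquad N\le0.23+4.63\sqrt\kappa.\tag{17}$$

For $\kappa=1$, this means $a_1\le1.58$, *i.e.*, $r_\pi^{\theta_2}\le0.61\,$fm. Inserting Eq. (17) into Eq. (13) gives the other bounds in Table 3.

It remains to bound the charge moments from below. The measured radius corresponds to $c_1=1.859(23)$. Dispersive values for the next two coefficients, quoted in Ref. [19], are $c_2=3.90(10)$ and $c_3=9.70(40)$. Each is lowered by two standard deviations in Table 3.

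For $n\ge4$, two coarse properties of the measured $P$-wave phase [18] and form factor modulus [20] are enough. First, ${\rm Im}F_\pi\ge\beta^3E^2/2$ for $E\le0.9$; the ratio ${\rm Im}F_\pi/(\beta^3E^2)$ is about $0.57$ at threshold and larger elsewhere on this domain. Second, $|F_\pi|\le4$ for $E\ge0.9$; the modulus is near $3$ at $E=0.9$ and smaller at higher energies. Thus

$$c_n\ge\frac{I_3(n-1)}\pi-\frac2\pi\int_{0.9}^\infty dE\,\frac{4+E^2/2}{E^{2n+1}}.\tag{18}$$

**Table 3.** Bounds on the moments. The last column uses $\kappa=1$.

| $n$ | $a_n\le$ | $c_n\ge$ | $\mathcal R_n\le$ |
|---|---|---|---|
| 1 | $0.81+0.77\sqrt\kappa$ | 1.81 | 0.88 |
| 2 | $0.15+1.42\sqrt\kappa$ | 3.7 | 0.43 |
| 3 | $0.32+1.20\sqrt\kappa$ | 8.9 | 0.18 |
| 4 | $1.08+1.37\sqrt\kappa$ | 16.2 | 0.16 |
| 5 | $6.2+3.8\sqrt\kappa$ | 118 | 0.09 |

Now let $n\to n+1$, with $n\ge5$. The first term in Eq. (18) is multiplied by $s_0^{-1}(2n-2)/(2n+3)>7$, whilst the subtracted term grows by a factor below $1/0.81$. The four bounds in Eq. (16) are multiplied by at most

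$$\frac1{s_0}\frac{2n-4}{2n+3},\qquad\frac1{s_0}\frac{2n-6}{2n+1},\qquad\frac1{s_0}\frac{4n-13}{4n-1},\qquad\frac1{0.64}.$$

Each of these is smaller than $s_0^{-1}(2n-2)/(2n+3)$, by a relative amount of order $1/n$ or more. The bound on $\mathcal R_n$ therefore decreases monotonically to zero. This completes the derivation of Eq. (3).

Table 3 also shows how much rests on input (*iii*). The radii remain ordered for $\kappa\le1.6$, which is more than twice the three-loop estimate at $M=1$. All higher even moments remain ordered for $\kappa\le6$.

One may prefer to trust $\Sigma\le150$ only for $M^2\ge2$. The bound on $\psi$ involves only $E>0.8$, where $e^{-E^2}\le e^{-0.32}e^{-E^2/2}$. The analysis then applies with $\kappa=8e^{-0.32}<6$. In that case the ordering of the radii no longer follows, but it survives for every $n\ge2$.

The physical origin of the ordering is fact (*C*). A probe reaches the periphery of the pion by exchanging two pions, in a $P$ wave for a photon and in a $D$ wave for a graviton. At low energies, the $D$ wave hardly rescatters. Only a very large production amplitude could compensate, and Eq. (7) leaves no room for one.

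## 5 Consequences for Pion Wave Functions

At zero skewness, the generalised parton distribution (GPD) used in Refs. [2, 3] has the factorised form $H=u(x)\Phi(-t\bar x^2)$, with $\bar x=1-x$. The distribution function $u$ is symmetric about $x=1/2$ and nondecreasing on $(0,1/2)$. Since $F_\pi=\int dx\,H$ and $\theta_2=\int dx\,2xH$, the function $\Phi$ cancels from the ratio of moments:

$$\mathcal R_n=\frac{\int_0^1dx\,2x\,\bar x^{2n}u}{\int_0^1dx\,\bar x^{2n}u}.$$

Integrating by parts and using the symmetry of $u$,

$$\int_0^1dx\,u\,\bar x^{2n}[(2n+2)x-1]=\int_0^1dx\,u'x\bar x^{2n+1}=\int_0^{1/2}dx\,u'x\bar x\,(\bar x^{2n}-x^{2n})\ge0.$$

Every such GPD therefore has

$$\mathcal R_n\ge\frac1{n+1}.\tag{19}$$

This contradicts Eq. (3) at $n=3,4,5$. At $n=5$, the contradiction persists up to $\kappa=12$. Hence no choice of $u$ and $\Phi$ in this class can describe the peripheries of both distributions. The value $0.79(3)$ for the radius ratio is not itself excluded. However, the lower bound $1/\sqrt2$ is the $n=1$ member of Eq. (19), so it has no claim to be a property of QCD.

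The two-body picture can be retained without factorisation. Take an arbitrary LFWF, with any helicity components. Let $\mathcal P(x,r)=\mathcal P(\bar x,r)$ be the probability distribution of the quark momentum fraction and the transverse quark–antiquark separation. The standard overlap formulae [21] give $\langle h\rangle_{\rm charge}=\int\mathcal P\,h(\bar xr)$ and $\langle h\rangle_{\rm mass}=\int\mathcal P\,2x\,h(\bar xr)$. Symmetrising in $x\leftrightarrow\bar x$, as was done in Ref. [3] for the factorised case,

$$\langle h\rangle_{\rm charge}-\langle h\rangle_{\rm mass}=\int\mathcal P\,(x-\tfrac12)\,[h(xr)-h(\bar xr)]\ge0\tag{20}$$

for every nondecreasing function $h(b)$. Choosing a step function shows that every disc centred on the pion contains at least as large a fraction of its mass as of its charge.

A lower bound also survives. By symmetry, $\langle b\rangle_{\rm charge}=\frac12\int\mathcal P\,r$, $\langle b^2\rangle_{\rm mass}=\int\mathcal P\,x\bar xr^2$, and $\int\mathcal P/(x\bar x)=2\langle x^{-1}\rangle$. The Cauchy–Schwarz inequality then gives

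$$(r_\pi^{\theta_2})^2\ge\frac{3\,\langle b\rangle^2_{\rm charge}}{\langle x^{-1}\rangle}.\tag{21}$$

The right-hand side depends only on $F_\pi$ and $u$, so Eq. (21) can be used to test the two-body hypothesis itself. For illustration, a monopole $F_\pi$ with $u=6x\bar x$ requires $r_\pi^{\theta_2}/r_\pi\ge\pi/\sqrt{24}\approx0.64$.

## 6 Conclusion

The compactness of the pion mass distribution does not depend on a model of the pion. Given the correlator limit in Eq. (7), it follows for every even moment from general principles and measured pion properties. For the radius ratio, the earlier two-body bound of unity is replaced by $r_\pi^{\theta_2}/r_\pi\le0.94$, with all Fock components included. For the sixth through tenth moments, the mass is more concentrated than the factorised GPDs of Sec. 5 permit.

These results are inequalities, and the bound on the radius is too weak to discriminate between the estimates quoted in Sec. 1. Their least certain input is $\Sigma(M)$ near $M=1\,$GeV. Better knowledge of that vacuum quantity can be inserted directly into Table 3.
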